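\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.15in}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\newcommand{\SL}{\mathrm{SL}}
\def\bR{{\bf R}}
\def\bC{{\bf C}}
\def\bH{{\bf H}}
\def\ci{{\cal I}}
\def\ck{{\cal K}}
\def\cf{{\cal F}}
\def\tM{{\widetilde M}}
\def\bT{{\overline\Theta}}

\begin{document}

\title{Harmonic Maps and Fundamental Groups of HKT-Manifolds with Trivial Canonical Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ A compact HKT-manifold with holomorphically trivial canonical bundle is conformally balanced. We prove that every harmonic map of rank at least two from the balanced metric to a real hyperbolic manifold factors through a compact Riemann surface. The map to the surface is holomorphic for one of the complex structures in the hypercomplex structure. As a consequence, the theorems of Carlson--Toledo and Siu--Beauville on K\"ahler groups hold for the fundamental groups of these manifolds.

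\section{Introduction}

A hyper-Hermitian metric is HKT if it is preserved, together with the hypercomplex structure, by a connection with totally skew-symmetric torsion \cite{HP}. Grantcharov and Poon \cite{GP} showed that this is equivalent to $\partial\Omega=0$ for the $(2,0)$-form $\Omega=F_2+iF_3$, and they introduced a potential theory for $\Omega$. Since then, HKT-metrics have been studied as quaternionic counterparts of K\"ahler metrics.

The analogy is closest when the manifold is compact and its canonical bundle is holomorphically trivial. Verbitsky proved that the Obata holonomy then lies in $\SL(n,\bH)$, and that the $(p,0)$-forms have a Hodge theory of K\"ahler type \cite{V1} \cite{V2}. These manifolds are the subject of the quaternionic Calabi conjecture \cite{AV2}, on which see \cite{DS} \cite{GTV}. Besides hyper-K\"ahler manifolds, the examples include nilmanifolds \cite{GP} \cite{BDV} and twists \cite{Swann}. It is natural to ask whether their topology is restricted as that of K\"ahler manifolds is. We know of no published restriction on the fundamental group that applies to the whole class.

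For K\"ahler manifolds, such restrictions come from the Bochner formula of Siu and Sampson \cite{Siu1} \cite{Sampson2}. Carlson and Toledo \cite{CT} used it to factor harmonic maps into real hyperbolic manifolds through Riemann surfaces; see also \cite{DP}. Siu \cite{Siu2} and Beauville \cite{Beauville} showed that the fundamental group detects fibrations over curves of genus at least two. The Bochner formula extends to astheno-K\"ahler manifolds \cite{JY} and to some K\"ahler--Weyl manifolds \cite{Kokarev}. Its conclusions fail for balanced manifolds with trivial canonical bundle, as one sees from the compact quotients of $\SL(2,\bC)$ that fiber over hyperbolic 3-manifolds.

We prove the factorization theorem for all compact HKT-manifolds $M$ with trivial canonical bundle: {\it a harmonic map of rank at least two from $M$ to a real hyperbolic manifold factors through a map onto a compact Riemann surface that is holomorphic for one of the complex structures of $M$} (Theorem \ref{main}). Thus $\pi_1(M)$ is neither a non-Abelian free group nor a lattice in $\mathrm{O}(k,1)$ with $k\geq3$. It has a non-Abelian free quotient exactly when one of the complex structures fibers over a curve of genus at least two. These results do not settle the quaternionic Calabi conjecture, and they do not decide whether such fibrations occur.

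In Section \ref{prelim} we collect the linear algebra and the integral identities that we need. In Section \ref{bochner} we prove a Bochner formula. It shows that the differential of a harmonic map lies in one quaternionic line, so its real rank is at most four.

Unlike the K\"ahler case, this does not yet produce a holomorphic map. In Section \ref{transverse} we integrate along compact fibers and find three possible transverse geometries: a Riemann surface, Euclidean 3-space, and a hyper-K\"ahler 4-manifold. Fiber integration was used by Soldatenkov and Verbitsky \cite{SV2} to put a K\"ahler metric on the base of a Lagrangian fibration, and our construction is of the same kind.

In Section \ref{vanishing} we exclude the last two geometries. They extend over $M$ only up to homothety, and the main point is to remove the homotheties by a recurrence argument. The factorization and its applications are in Section \ref{factor}.

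\section{HKT-Manifolds with Trivial Canonical Bundle}\label{prelim}

Throughout, $(M,\ci,g)$ is a compact connected HKT-manifold of dimension $4n$, where $\ci$ is the 2-sphere of complex structures spanned by $I_1,I_2,I_3$. We assume that the canonical bundle of $(M,I_1)$ is holomorphically trivial. If $n=1$, then $M$ is a torus or a K3 surface \cite{Boyer}, so we take $n\geq2$.

We put $I_0=1$ and write $\nabla$ for the Obata connection. The twistor construction gives $M$ a real analytic structure in which the $I_a$ and $\nabla$ are analytic. The word analytic means real analytic until Section \ref{factor}.

\subsection{Real (2,0)-Forms}

Types refer to $I_1$. On 1-forms we set $(I_a\xi)(X)=-\xi(I_aX)$, and we extend this action multiplicatively. The map $\sigma\alpha=I_2\overline\alpha$ preserves $(p,0)$-forms. On these forms define
\[
\partial'=\sigma\partial\sigma^{-1},\qquad \Box=\partial\partial'.
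\]
The derivations $\partial$ and $\partial'$ anticommute and have square zero \cite{V1}. On functions, $\Box=\partial I_2\overline\partial$ is the operator in the potential theory of \cite{GP}.

A $(2,0)$-form $\alpha$ is {\it real} if $\sigma\alpha=\alpha$. It then equals $b(I_2\cdot,\cdot)+ib(I_3\cdot,\cdot)$ for a unique symmetric bilinear form $b$ invariant under the $I_a$. The kernel, the quaternionic rank and the positivity of $\alpha$ are those of $b$. The form $\Omega$ corresponds to $g$. For a real 1-form $\xi$ and a real function $f$, the forms $\xi^{1,0}\wedge\sigma\xi^{1,0}$ and $\Box f$ correspond to
\begin{equation}\label{hessian}
\frac14\sum_{a=0}^3 I_a\xi\otimes I_a\xi
\quad\mbox{ and }\quad
\frac14\sum_{a=0}^3(\nabla df)(I_a\cdot,I_a\cdot)
\end{equation}
respectively \cite{AV1}. For real $(2,0)$-forms $\alpha$ and $\beta$, define a function $Q(\alpha,\beta)$ by
\[
n(n-1)\,\alpha\wedge\beta\wedge\Omega^{n-2}=Q(\alpha,\beta)\,\Omega^n .
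\]

\begin{lemma}\label{algebra}
Let $\alpha$ be a real $(2,0)$-form at a point.
\begin{enumerate}
\item If $\alpha\wedge\Omega^{n-1}=0$, then $Q(\alpha,\alpha)\leq0$, with equality only if $\alpha=0$.
\item If $\alpha\geq0$, then $Q(\alpha,\alpha)\geq0$, with equality if and only if $\alpha$ has rank at most one.
\item If $\alpha$ restricts to zero on a quaternionic hyperplane $\ck$, then $Q(\alpha,\alpha)\leq0$, with equality only if $\ck\subset\ker\alpha$.
\end{enumerate}
\end{lemma}
\bproof
In a quaternionic orthonormal frame, $\alpha$ is a quaternionic Hermitian matrix. If its eigenvalues are $\lambda_1,\dots,\lambda_n$, then
\[
Q(\alpha,\alpha)=2\sum_{i<j}\lambda_i\lambda_j=(\tr\alpha)^2-\sum_{i,j}|\alpha_{ij}|^2 .
\]
This gives the first two statements. In the third, choose the frame so that $\alpha_{ij}=0$ for $i,j\geq2$. Then $Q(\alpha,\alpha)=-2\sum_{j\geq2}|\alpha_{1j}|^2$.
\eproof

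\subsection{The Balanced Metric}

By \cite{V2} there is a parallel $(2n,0)$-form $\Theta$ with $\Omega^n=\varphi\Theta$ for a positive function $\varphi$. Let $d\mu=\Omega^n\wedge\bT$. Since $\partial\Omega=0$, Stokes' theorem shows that for real $(2,0)$-forms
\begin{equation}\label{stokes}
\int_MQ(\alpha,\beta)\,d\mu=0
\quad\mbox{ whenever $\alpha\wedge\beta$ is $\partial$-exact.}
\end{equation}

Put $h=\varphi^{-1/(2n-1)}g$, and let $\omega_1,\omega_2,\omega_3$ be its K\"ahler forms. Then
\begin{equation}\label{balanced}
d*\omega_a=0\qquad(a=1,2,3).
\end{equation}
Indeed, with $\Omega_h=\omega_2+i\omega_3$, the form $\Omega_h^{n-1}\wedge\overline\Omega{}_h^{\,n}=\Omega^{n-1}\wedge\bT$ is closed, and it is a non-zero constant multiple of $*(\omega_2-i\omega_3)$. The function $\varphi^2$ is the ratio of the volume form of $g$ to a parallel volume form, so the same argument applies after a cyclic permutation of the $I_a$. Compare \cite{V3} \cite{IP}.

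From now on, norms and harmonicity on $M$ refer to $h$. By (\ref{hessian}), there is a constant $C_n>0$ such that
\begin{equation}\label{laplace}
\begin{aligned}
\partial f\wedge\partial'f\wedge\Omega^{n-1}\wedge\bT&=C_n|df|^2\,dv_h,\\
\Box f\wedge\Omega^{n-1}\wedge\bT&=C_n\tr_h(\nabla df)\,dv_h .
\end{aligned}
\end{equation}
Integration by parts shows that the Laplacian of $h$ is $\Delta f=\tr_h\nabla df$.

\begin{lemma}\label{oneform}
If $y$ is a local primitive of a harmonic real 1-form on $M$, then $\Box y=0$. In particular, the 1-form is analytic.
\end{lemma}
\bproof
The real form $\Box y$ is globally defined and $\partial$-exact, and $\Box y\wedge\Omega^{n-1}=0$. It vanishes by (\ref{stokes}) and Lemma \ref{algebra}. The trace of the equation $\Box y=0$ with respect to a local analytic hyper-Hermitian metric is an analytic elliptic equation.
\eproof

\section{A Bochner Formula}\label{bochner}

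Let $N$ be a complete manifold of constant curvature $-1$, and let $u:M\to N$ be harmonic. We realize the universal cover $H^k$ of $N$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\bR^{k,1}$. We also write $u$ for the lift $\tM\to\bR^{k,1}$ to the universal cover of $M$. The form
\[
\theta=\langle\partial u\wedge\partial'u\rangle
\]
descends to $M$. If $\xi_1,\dots,\xi_k$ are the components of $du$ in an orthonormal frame, then $\theta=\sum_i\xi_i^{1,0}\wedge\sigma\xi_i^{1,0}\geq0$.

\begin{proposition}\label{sampson}
The map $u$ satisfies $\Box u=\theta\,u$ and is analytic. The form $\theta$ has rank at most one, and $\partial\theta=\partial'\theta=0$.
\end{proposition}
\bproof
Applying $\partial$ to $\langle\partial'u,u\rangle=0$ gives $\langle\Box u,u\rangle=-\theta$. Hence $\Box u=\nu+\theta u$, where $\nu$ takes values in the tangent space of $H^k$. The components $\nu_i$ of $\nu$ in an orthonormal frame are real $(2,0)$-forms.

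By (\ref{laplace}), the energy of $u$ is a constant multiple of $\int\theta\wedge\Omega^{n-1}\wedge\bT$. The variation of this integral along a vector field $v$ is $-2\int\langle v,\Box u\rangle\wedge\Omega^{n-1}\wedge\bT$. So harmonicity means that $\nu_i\wedge\Omega^{n-1}=0$ for every $i$.

The $(3,0)$-form $\langle\partial'u\wedge\Box u\rangle$ descends to $M$, and
\[
\partial\langle\partial'u\wedge\Box u\rangle=\langle\Box u\wedge\Box u\rangle
=\sum_i\nu_i\wedge\nu_i-\theta\wedge\theta .
\]
Therefore
\[
\int_M\Big(\sum_iQ(\nu_i,\nu_i)-Q(\theta,\theta)\Big)d\mu=0 .
\]
By Lemma \ref{algebra}, every $Q(\nu_i,\nu_i)$ is non-positive and $Q(\theta,\theta)$ is non-negative. Hence $\nu=0$, and $\theta$ has rank at most one.

As in Lemma \ref{oneform}, $u$ now solves an analytic elliptic system, so it is analytic. Finally $\partial\theta=-\langle\partial u,u\rangle\wedge\theta=0$, and $\partial'\theta=0$ because $\theta$ is real.
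\eproof

Thus, wherever $du\neq0$, the forms $\xi_i$ lie in a single quaternionic line $W\subset T^*M$. Let $\ck\subset TM$ be its annihilator. The form $\theta$ spans $\wedge^2W^{1,0}$, and for a complex function $\chi$,
\begin{equation}\label{inW}
d\chi\in W\otimes\bC\quad\mbox{ if and only if }\quad
\partial\chi\wedge\theta=\partial'\chi\wedge\theta=0 .
\end{equation}
We do not claim that $\ck$ is integrable.

\section{Transverse Geometry}\label{transverse}

We assume from now on that the real rank of $du$ is at least two at some point. By analyticity, this holds on a dense open set.

\subsection{Tubes}

\begin{definition}
Let $U\subset M$ be an open set on which $du\neq0$. A real function $\chi$ on $U$ is admissible if $d\chi\in W$ and $d\chi=\xi/b$, where $\xi$ is an analytic 1-form on $M$ and $b$ is an analytic function on $M$ with no zeros in $U$.

A tube of rank $r$ is a proper submersion $\pi=(\chi_1,\dots,\chi_r):U\to B$ onto a ball in $\bR^r$, with connected fibers, such that the $\chi_i$ are admissible and $u$ is constant on each fiber.
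\end{definition}

The rank of a tube is 2, 3 or 4. We shall use the following form of Ehresmann's theorem. If a smooth map to $\bR^r$ is a submersion along a compact component of a fiber, then on a neighborhood of that component it is a proper submersion onto a ball, with connected fibers.

\begin{lemma}\label{maximal}
Tubes exist. On a tube of the largest possible rank, every admissible function is constant on the fibers.
\end{lemma}
\bproof
Let $m$ be the maximal rank of $du$. By Sard's theorem, the image of the set where the rank is smaller has zero $m$-dimensional Hausdorff measure. Hence some non-empty fiber of $u$ misses this set. Let $D$ be a component of that fiber.

The rank of $du$ is constant near $D$, so the image of $du$ is the same subspace at all points of $D$. By the Morrey--Grauert embedding theorem \cite{Grauert}, there are $m$ analytic functions on $N$ whose differentials are independent on this subspace. Their pull-backs define a tube around $D$.

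Now let $\pi$ be a tube, and let $\chi$ be an admissible function which is not constant on some fiber. Its restriction to that fiber has a non-empty regular level set. Near a component of this level set, $(\pi,\chi)$ is a tube of larger rank.
\eproof

We fix a tube $\pi:U\to B$ of the largest possible rank $r$. The next lemma is where the compactness of the fibers is combined with the HKT condition.

\begin{lemma}\label{gram}
The functions $h(I_ad\chi_i,d\chi_j)/|du|^2$, for $0\leq a\leq3$, are constant on the fibers of $\pi$.
\end{lemma}
\bproof
Let $\chi$ be the pull-back of a real function with compact support in $B$, extended by zero to $M$. Applying $\partial$ to $\partial'\chi\wedge\theta=0$ gives $\Box\chi\wedge\theta=0$. This says that $\Box\chi$ restricts to zero on $\ck$. By (\ref{stokes}) and part 3 of Lemma \ref{algebra}, $\Box\chi$ lies in $\wedge^2W^{1,0}$. Each $\chi_i$ agrees with such a function near any given fiber, so $\Box\chi_i\in\wedge^2W^{1,0}$.

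Let $\alpha$ be $\partial\chi_i\wedge\partial'\chi_j$ or $\partial\chi_i\wedge\partial\chi_j$, and write $\alpha=q\theta$. The forms $\partial\alpha$ and $\partial'\alpha$ lie in $\wedge^3W^{1,0}=0$. By Proposition \ref{sampson} and (\ref{inW}), $dq\in W\otimes\bC$.

Pairing with $\theta$ in an analytic Riemannian metric, we see that $q$ is a quotient of analytic functions on $M$ whose denominator has no zeros in $U$. So the real and imaginary parts of $q$ are admissible, and they are constant on the fibers by Lemma \ref{maximal}. Up to non-zero constant factors, the four real functions obtained from the two choices of $\alpha$ are those in the statement.
\eproof

The forms $I_ad\chi_i$ span $W$, and their normalized Gram matrix is constant along each fiber. So for $p$ and $p'$ in one fiber there is a unique isomorphism $W_p\to W_{p'}$ which commutes with the $I_a$ and takes $d\chi_i$ to $d\chi_i$. It is an isometry for the inner product $h(\cdot,\cdot)/|du|^2$ on covectors. We call it the {\it transport}. In particular, this inner product defines a Riemannian metric $\gamma$ on $B$.

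\subsection{Integration along the Fibers}

\begin{proposition}\label{three}
One of the following holds.
\begin{enumerate}
\item $r=2$, and $\pi$ is holomorphic for some $I\in\ci$ and some complex structure on $B$.
\item $r=3$, and there is a nowhere zero 1-form $\eta$ on $U$ such that $I_1\eta,I_2\eta,I_3\eta$ are closed and span $\pi^*T^*B$.
\item $r=4$, and $B$ has a hyper-K\"ahler structure for which $\pi$ is tri-holomorphic.
\end{enumerate}
\end{proposition}
\bproof
By Lemma \ref{gram}, the formula
\[
P_a(\xi\wedge\xi')=h(I_a\pi^*\xi,\pi^*\xi')/|du|^2\qquad(a=1,2,3)
\]
defines bivector fields on $B$. Let $v$ be the volume form on $B$ obtained by integrating $|du|^2dv_h$ along the fibers. For a 1-form $\xi$ with compact support in $B$, (\ref{balanced}) gives
\[
\int_BP_a(d\xi)\,v=\int_Md(\pi^*\xi)\wedge*\omega_a=0 .
\]
Hence the $(r-2)$-forms $\iota_{P_a}v$ are closed.

Suppose that $r=2$. Let $\xi,\xi'$ be an oriented orthonormal coframe of $\gamma$. Since $W$ is a quaternionic line, $\pi^*\xi'=\sum_at_aI_a\pi^*\xi$, where $t_a=P_a(\xi\wedge\xi')$ and $\sum_at_a^2=1$. The three functions $\iota_{P_a}v$ are constant, and they are equal to the $t_a$ times a common nowhere zero function. So the $t_a$ are constant. The complex structure $I=\sum_at_aI_a$ preserves $\pi^*T^*B$ and descends to $B$.

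Suppose that $r=3$. Let $e\in W$ be the unit normal to $\pi^*T^*B$ for which $I_1e,I_2e,I_3e$ is an oriented basis of $\pi^*T^*B$. The transport preserves $e$. Hence $I_ae=\pi^*e^a$ for an orthonormal coframe $e^1,e^2,e^3$ on $B$. We have $P_1(e^2\wedge e^3)=1$ and $P_1(e^1\wedge\cdot)=0$, and likewise after cyclic permutation. Writing $v=f\,e^1\wedge e^2\wedge e^3$, we obtain $\iota_{P_a}v=fe^a$. So $\eta=(\pi^*f)e$ has the required properties.

Suppose that $r=4$. Then $\pi^*T^*B=W$, and the transport shows that the $I_a$ descend to $B$. The K\"ahler forms of $\gamma$ are self-dual. Hence the forms $\iota_{P_a}v$ are the K\"ahler forms of $f\gamma$, where $v=f\,dv_\gamma$. They are closed, so $f\gamma$ is hyper-K\"ahler \cite[Lemma 6.8]{Hitchin}.
\eproof

\section{Tubes of Rank Three and Four}\label{vanishing}

In this section we assume that $r=3$ or $r=4$, and we derive a contradiction. Let $\Gamma=\pi_1(M)$, and fix a component of the preimage of $U$ in $\tM$.

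\subsection{Analytic Continuation}

On a simply connected analytic manifold, a parallel section of an analytic connection extends uniquely from any connected open subset. We apply this as in Nomizu's extension theorem for Killing fields \cite{Nomizu}.

Let $r=4$. The tensor $\nabla d\pi$ is symmetric and quaternionic linear in each variable, so it is zero. Thus the pull-back of the hyper-K\"ahler metric of $B$ is parallel. It extends to a parallel tensor $\psi$ on $\tM$. In this case we put $Z=\emptyset$.

Let $r=3$, and put $b(X,Y)=(\nabla_X\eta)(Y)$. The equations $d(I_a\eta)=0$ give $b(I_aX,I_aY)=-b(Y,X)$ for $a=1,2,3$. Since $I_3=I_1I_2$, it follows that
\begin{equation}\label{killing}
b(X,Y)=-b(Y,X),\qquad b(I_aX,I_aY)=b(X,Y).
\end{equation}
The first identity is the Killing equation for a torsion-free connection. As usual, it expresses $\nabla b$ linearly in terms of $\eta$ through the curvature. So $(\eta,b)$ is parallel for an analytic connection, and $\eta$ extends to $\tM$. By analyticity, $I_a\eta=dx_a$ for functions $x_1,x_2,x_3$ on $\tM$. We put $\psi=\sum_adx_a\otimes dx_a$, and we let $Z$ be the zero set of $\eta$.

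At a point of $Z$ we have $b\neq0$, since otherwise $\eta$ would vanish identically. The kernel of $b$ is quaternionic, so $b$ has real rank at least four. Hence, near this point, there are a submanifold $S$ of codimension four and a constant $\delta>0$ with
\begin{equation}\label{distance}
Z\subset S,\qquad|\eta|\geq\delta\,\mathrm{dist}(\cdot,S).
\end{equation}

In both cases, $\ker\psi$ defines a foliation $\cf$ of codimension $r$ outside $Z$. The tensor $\psi$ induces a Ricci-flat metric on the local leaf spaces. By analytic continuation, $u$ is constant on the leaves.

\begin{lemma}\label{homothety}
There is a homomorphism $c:\Gamma\to\bR^+$ with $\tau^*\psi=c(\tau)\psi$ for $\tau\in\Gamma$. When $r=3$, moreover, $\tau^*\eta=\pm\sqrt{c(\tau)}\,\eta$. There is a harmonic function $y$ on $\tM$, constant on the leaves of $\cf$, such that $dy$ and $e^y\psi$ descend to $M$.
\end{lemma}
\bproof
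The numerators of the $d\chi_i$ are analytic 1-forms on $M$. By analytic continuation, they annihilate $\cf$ everywhere and span its conormal bundle on a dense open set. Hence $\psi$ and $\tau^*\psi$ have the same kernel on a dense open set.

When $r=4$, these two tensors are hyper-Hermitian of quaternionic rank one, so they are proportional. Their ratio is constant because both are parallel. When $r=3$, the span of $I_1\eta,I_2\eta,I_3\eta$ determines the real line through $\eta$. So $\tau^*\eta=s\eta$ on an open set. Then $ds\wedge dx_a=0$ for all $a$, and $s$ is constant. The identity extends to $\tM$.

Choose a harmonic 1-form on $M$ whose primitive $y$ on $\tM$ satisfies $\tau^*y=y-\log c(\tau)$. Then $e^y\psi$ descends to $M$. Since $\psi$ was defined on $U$, the character $c$ is trivial on $\pi_1(U)$, and we may regard $y$ as a function on $U$.

By Lemma \ref{oneform}, $\Box(y^2)=2\,\partial y\wedge\partial'y$. Let $\chi\geq0$ be pulled back from a function with compact support in $B$. Then $\partial(\chi\theta)=0$, and (\ref{stokes}) gives
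\[
\int_M\chi\,Q(\partial y\wedge\partial'y,\theta)\,d\mu=0 .
\]
Apply part 2 of Lemma \ref{algebra} to $\partial y\wedge\partial'y+\theta$. It shows that the integrand is non-negative, and then that $dy\in W$ on $U$. Thus $y$ is admissible. It is constant on the fibers of $\pi$ by Lemma \ref{maximal}, and on all leaves by analyticity.
\eproof

In particular, $Z$ and $\cf$ descend to $M$, and we keep the same names for them there.

Put $\kappa=\frac1r\tr_h\psi$. For a local function $f$ constant on the leaves,
\begin{equation}\label{morphism}
|df|^2=\kappa\,|df|^2_\psi,\qquad\Delta f=\kappa\,\Delta_\psi f ,
\end{equation}
where $|df|_\psi$ and $\Delta_\psi f$ are computed on the local leaf space. When $r=4$, this holds because $\Delta=\tr_h\nabla d$ and the projection to the leaf space is affine and horizontally conformal. When $r=3$, (\ref{killing}) and (\ref{hessian}) give $\Box x_a=0$. So the $x_a$ are harmonic, and their differentials are orthogonal and of equal length. This again gives (\ref{morphism}).

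The harmonic map equation is $\Delta u=|du|^2u$. Hence the map $\bar u$ induced by $u$ on a local leaf space is harmonic for $\psi$. Likewise $\Delta_\psi y=0$.

\subsection{The Singular Set}

Let $r=3$. Outside $Z$, write $du=\sum_au_a\,dx_a$, where the $u_a$ are sections of $u^*TN$ over $\tM\setminus Z$.

\begin{lemma}\label{singular}
The $u_a$ extend smoothly across $Z$. The map
\[
\Psi=\big(u,\ (e^{-y}u_a\otimes u_b)_{1\leq a,b\leq3}\big)
\]
is a smooth map from $M$ to a tensor bundle over $N$, and it is constant on the leaves of $\cf$. The set $\Psi(Z)$ is finite, and the compact set $A=\Psi^{-1}(\Psi(Z))$ lies in a countable union of submanifolds of codimension at least two.
\end{lemma}
\bproof
The $u_a$ are the partial derivatives of the harmonic map $\bar u$ on an open subset of $\bR^3$, so they are Jacobi fields along $\bar u$. By (\ref{morphism}), they satisfy the Jacobi equation of $u$ outside $Z$. This is a linear elliptic system whose coefficients are smooth on all of $\tM$.

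By (\ref{distance}), $|u_a|=O(\mathrm{dist}(\cdot,S)^{-1})$. Test the system against a section which is cut off at distance $\epsilon$ from $S$. The error is $O(\epsilon^{-1}\cdot\epsilon^{-2}\cdot\epsilon^4)$, which tends to zero. So $u_a$ is a weak solution across $S$, and hence is smooth. The same argument applies to the functions $\partial y/\partial x_a$.

Next, write the covariant derivative of $u_a$ as $\sum_bu_{ab}\,dx_b$. Again $|u_{ab}|=O(\mathrm{dist}(\cdot,S)^{-1})$. Differentiating the Jacobi equation shows that $\Delta u_{ab}$ is linear in the $u_{cd}$, with coefficients equal to $\kappa$ times quadratic expressions in the $u_c$. These coefficients are now known to be smooth, so the $u_{ab}$ are smooth as well.

It follows that $du$, $dy$ and the covariant derivatives of the $u_a$ all vanish on $Z$. The map $\Psi$ descends to $M$ by Lemma \ref{homothety}, and $d\Psi=0$ on $Z$. The compact analytic set $Z$ is a finite union of connected submanifolds, so $\Psi(Z)$ is finite.

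The set $A\setminus Z$ is analytic in $M\setminus Z$ and is a union of leaves. Suppose that its codimension is at most one somewhere. Then there is a connected piece of surface in $\bR^3$ along which $\bar u$ is constant and $d\bar u=e^{y/2}L$ for a fixed linear map $L$. This map kills the tangent planes of the surface, so its image is tangent to a geodesic of $H^k$.

The reflection in this geodesic preserves the Cauchy data of $\bar u$ on the surface. By uniqueness for the analytic Cauchy problem, it preserves $\bar u$. So $\bar u$ takes values in the geodesic. This is impossible, as $du$ has rank at least two on a dense set. Finally, $Z$ has codimension at least four by (\ref{distance}).
\eproof

When $r=4$, we put $A=\emptyset$.

\subsection{Recurrence}

\begin{lemma}\label{recurrence}
The function $y$ is constant. Hence $\psi$ descends to $M$.
\end{lemma}
\bproof
Put $\psi_0=e^y\psi$ and $\kappa_0=e^y\kappa$. Both are defined on $M$, and $\kappa_0>0$ outside $Z$. On $M\setminus A$, consider the vector field
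\[
Y=\kappa_0^{-1}\grad_hy .
\]
Since $y$ is harmonic, the flow $\phi_t$ of $Y$ preserves the finite measure $m=\kappa_0\,dv_h$. By (\ref{morphism}), $Y$ projects to $\grad_{\psi_0}y$ on the local leaf spaces. As $\Delta_\psi y=0$, the divergence of this projection is
\begin{equation}\label{divergence}
\Delta_{\psi_0}y=\Big(\frac r2-1\Big)|dy|^2_{\psi_0}.
\end{equation}

Almost every orbit of the divergence-free field $\grad_hy$ misses $A$, by Lemma \ref{singular}, and is recurrent in both time directions. Along such an orbit, the integral of $\kappa_0$ diverges in both directions. Therefore almost every orbit of $Y$ is complete in $M\setminus A$.

If the orbit of $p$ is complete, then so is the orbit of every point in the leaf of $p$. This is clear when $r=4$. When $r=3$, take a path in the leaf starting at $p$. As long as $\phi_t$ is defined on this path, it carries the path into a leaf, on which $\Psi$ equals $\Psi(\phi_tp)$. For $t$ in a bounded interval, these values lie in a compact set disjoint from $\Psi(Z)$. So the path stays in a compact subset of $M\setminus A$, and the flow continues. Hence $\phi_t$ maps the leaf of $p$ diffeomorphically onto the leaf of $\phi_tp$.

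Dividing $m$ by the transverse volume of $\psi_0$ gives a smooth positive density along the leaves. Let $V(p)\in(0,\infty]$ be the total mass of the leaf through $p$. This is a measurable function. It is finite on $U$, where the leaves are the fibers of $\pi$. By (\ref{divergence}), for almost every $p$,
\[
V(\phi_1p)=V(p)\exp\Big(-\Big(\frac r2-1\Big)\int_0^1|dy|^2_{\psi_0}(\phi_tp)\,dt\Big)\leq V(p).
\]
Thus $\phi_1$ maps each set $\{V<s\}$ into itself, up to a null set. Since $\phi_1$ preserves a finite measure, $V\circ\phi_1=V$ almost everywhere. As $r>2$, this forces $dy=0$ on $U$. By analyticity, $dy=0$ on $M$.
\eproof

\begin{proposition}\label{two}
Every tube has rank two.
\end{proposition}
\bproof
Suppose that $r\geq3$. By Lemmas \ref{singular} and \ref{recurrence}, $w=|d\bar u|^2_\psi$ is a smooth function on $M$. The metric $\psi$ is Ricci-flat and $N$ has curvature $-1$. The formula of Eells and Sampson \cite{ES}, together with (\ref{morphism}), therefore gives
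\[
\frac12\Delta w=\kappa\Big(|\nabla d\bar u|_\psi^2+\sum_{a,b}|d\bar u(e_a)\wedge d\bar u(e_b)|^2\Big)
\]
outside $Z$, where the $e_a$ form an orthonormal frame for $\psi$. The integral of $\Delta w$ over $M$ is zero, so $du$ has rank at most one everywhere. This contradicts our assumption.
\eproof

\section{Factorization}\label{factor}

\subsection{The Holomorphic Fibration}

\begin{theorem}\label{main}
Let $(M,\ci,g)$ be a compact connected HKT-manifold with holomorphically trivial canonical bundle, and let $h$ be the balanced metric conformal to $g$. Let $u$ be a harmonic map from $(M,h)$ to a complete real hyperbolic manifold $N$, of rank at least two at some point. Then there are a complex structure $I\in\ci$, a compact Riemann surface $\Sigma$, a surjective holomorphic map $f:(M,I)\to\Sigma$ with connected fibers, and a continuous map $v:\Sigma\to N$ such that $u=v\circ f$.
\end{theorem}
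\bproof
In dimension four, $h$ is hyper-K\"ahler by (\ref{balanced}), and no such $u$ exists \cite{ES}. So let $n\geq2$.

By Propositions \ref{three} and \ref{two}, there is a tube $\pi:U\to B$ over a disc which is holomorphic for some $I\in\ci$. After shrinking $B$, the map $B\to N$ induced by $u$ is an embedding. Each hypersurface $D_t=\pi^{-1}(t)$ is then a connected component of a fiber of $u$.

Let $\omega$ be the K\"ahler form of $(h,I)$. By (\ref{balanced}), $\omega^{2n-1}$ is closed. So volume is constant on each connected component of the Barlet space of effective divisors of $(M,I)$, and these components are compact \cite{Lieberman}. A divisor close to $D_t$ lies in $U$, so it is a sum of fibers of $\pi$. By volume, it is a single fiber. Hence the $D_t$ form an open subset of a compact irreducible curve in the Barlet space.

Let $\Sigma$ be the normalization of this curve, and let $G\subset\Sigma\times M$ be the incidence variety. The general member of the family is irreducible, and so is $G$. The projection $G\to M$ is surjective because its image contains $U$.

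Pull $u$ back to $G$. Over $B$, its differential vanishes along the fibers of $G\to\Sigma$. By real analytic continuation on the regular part of $G$, the map $u$ is constant on the general member. Every member is a limit of general ones, so every member is connected and lies in a fiber of $u$. Consequently a member which meets $U$ is supported on some $D_t$, and by volume it equals $D_t$.

Thus $G\to M$ is one-to-one over an open set, and so it is bimeromorphic. Its fibers are connected, by Zariski's main theorem. A fiber of positive dimension would give a point lying on every member, which is impossible because the $D_t$ are disjoint. Hence $G\to M$ is an isomorphism.

The other projection gives $f:M\to\Sigma$. The map $u$ is constant on the fibers of $f$, so it descends to a continuous map on $\Sigma$.
\eproof

\subsection{Fundamental Groups}

In the following statements, $M$ is as in Theorem \ref{main}. Its finite covers satisfy the same hypotheses. A discrete group of isometries of $H^k$ is {\it non-elementary} if it is not virtually Abelian. The first two corollaries are the counterparts of the results of Carlson and Toledo \cite{CT}.

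\begin{corollary}\label{homotopy}
Let $N$ be a complete real hyperbolic manifold. A continuous map $M\to N$ whose image on fundamental groups is non-elementary is homotopic to a map $v\circ f$ as in Theorem \ref{main}. If $N$ is compact, then every continuous map $M\to N$ induces zero on $H_j$ for all $j\geq3$.
\end{corollary}
\bproof
A non-elementary group fixes no point at infinity, so the homotopy class contains a harmonic map \cite{Corlette} \cite{Labourie}. A harmonic map of rank at most one takes values in a geodesic \cite{Sampson1}, and this would make the group elementary. So Theorem \ref{main} applies.

If $N$ is compact, the elementary subgroups of $\pi_1(N)$ are cyclic. Hence every map factors, up to homotopy, through a circle or a surface.
\eproof

\begin{corollary}
If $\pi_1(M)$ is isomorphic to a non-elementary torsion-free discrete group of isometries of $H^k$, then it is the fundamental group of a compact Riemann surface. In particular, $\pi_1(M)$ is not a non-Abelian free group. Moreover, no lattice in $\mathrm{O}(k,1)$ with $k\geq3$ is a retract of $\pi_1(M)$.
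\end{corollary}
\bproof
Since $f$ has connected fibers, $f_*:\pi_1(M)\to\pi_1(\Sigma)$ is surjective. Under the first hypothesis it is also injective, by Corollary \ref{homotopy}.

For the last statement, Selberg's lemma allows us to assume, after passing to a finite cover, that the lattice is torsion-free and acts effectively on $H^k$. The retraction factors through $\pi_1(\Sigma)$, so the lattice embeds in $\pi_1(\Sigma)$. It is then a free group or a hyperbolic surface group. But such a lattice either has cohomological dimension at least three or contains ${\bf Z}^2$.
\eproof

The last corollary is the counterpart of the theorem of Siu \cite{Siu2} and Beauville \cite{Beauville}.

\begin{corollary}
The group $\pi_1(M)$ has a non-Abelian free quotient if and only if, for some $I\in\ci$, there is a surjective holomorphic map with connected fibers from $(M,I)$ to a compact Riemann surface of genus at least two.
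\end{corollary}
\bproof
Realize the free group as the fundamental group of a complete hyperbolic surface, and apply Corollary \ref{homotopy}. Then $\pi_1(\Sigma)$ maps onto the free group, so $\Sigma$ has genus at least two. Conversely, $f_*$ is surjective, and a surface group of genus at least two maps onto the free group of rank two.
\eproof

\noindent{\bf Remark:} The complex structure $I$ in Theorem \ref{main} belongs to a countable subset of $\ci$, because outside such a subset $(M,I)$ has no divisors \cite{SV1}.

\

\noindent{\bf Remark:} We do not know whether a compact HKT-manifold with trivial canonical bundle can fiber over a curve of genus at least two. If it cannot, then Theorem \ref{main} implies that no subgroup of finite index in its fundamental group has a non-Abelian free quotient. Is this fundamental group always virtually nilpotent?

\begin{thebibliography}{99}

\bibitem{AV1} S. Alesker and M. Verbitsky, Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry, J. Geom. Anal. 16 (2006).

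\bibitem{AV2} S. Alesker and M. Verbitsky, Quaternionic Monge--Amp\`ere equation and Calabi problem for HKT-manifolds, Israel J. Math. 176 (2010).

\bibitem{BDV} M. L. Barberis, I. G. Dotti and M. Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, Math. Res. Lett. 16 (2009).

\bibitem{Beauville} A. Beauville, appendix to F. Catanese, Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations, Invent. Math. 104 (1991).

\bibitem{Boyer} C. P. Boyer, A note on hyperhermitian four-manifolds, Proc. Amer. Math. Soc. 102 (1988).

\bibitem{CT} J. A. Carlson and D. Toledo, Harmonic mappings of K\"ahler manifolds to locally symmetric spaces, Publ. Math. IHES 69 (1989).

\bibitem{Corlette} K. Corlette, Flat $G$-bundles with canonical metrics, J. Differential Geom. 28 (1988).

\bibitem{DP} T. Delzant and P. Py, K\"ahler groups, real hyperbolic spaces and the Cremona group, Compos. Math. 148 (2012).

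\bibitem{DS} S. Dinew and M. Sroka, On the Alesker--Verbitsky conjecture on hyperK\"ahler manifolds, Geom. Funct. Anal. 33 (2023).

\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964).

\bibitem{GTV} G. Gentili, A. Trusiani and L. Vezzoni, Continuous solutions to the quaternionic Monge--Amp\`ere equation on locally flat HKT manifolds, arXiv:2609.21528.

\bibitem{GP} G. Grantcharov and Y. S. Poon, Geometry of hyper-K\"ahler connections with torsion, Comm. Math. Phys. 213 (2000).

\bibitem{Grauert} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958).

\bibitem{Hitchin} N. J. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987).

\bibitem{HP} P. S. Howe and G. Papadopoulos, Twistor spaces for hyper-K\"ahler manifolds with torsion, Phys. Lett. B 379 (1996).

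\bibitem{IP} S. Ivanov and A. Petkov, HKT manifolds with holonomy $\SL(n,\bH)$, Int. Math. Res. Not. (2012).

\bibitem{JY} J. Jost and S.-T. Yau, A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry, Acta Math. 170 (1993).

\bibitem{Kokarev} G. Kokarev, On pseudo-harmonic maps in conformal geometry, arXiv:0705.3821.

\bibitem{Labourie} F. Labourie, Existence d'applications harmoniques tordues \`a valeurs dans les vari\'et\'es \`a courbure n\'egative, Proc. Amer. Math. Soc. 111 (1991).

\bibitem{Lieberman} D. Lieberman, Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds, Lecture Notes in Math. 670, Springer, 1978.

\bibitem{Nomizu} K. Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960).

\bibitem{Sampson1} J. H. Sampson, Some properties and applications of harmonic mappings, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

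\bibitem{Sampson2} J. H. Sampson, Applications of harmonic maps to K\"ahler geometry, Contemp. Math. 49 (1986).

\bibitem{Siu1} Y.-T. Siu, The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds, Ann. of Math. 112 (1980).

\bibitem{Siu2} Y.-T. Siu, Strong rigidity for K\"ahler manifolds and the construction of bounded holomorphic functions, in Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987.

\bibitem{SV1} A. Soldatenkov and M. Verbitsky, Subvarieties of hypercomplex manifolds with holonomy in $\SL(n,\bH)$, arXiv:1202.0222.

\bibitem{SV2} A. Soldatenkov and M. Verbitsky, Holomorphic Lagrangian fibrations on hypercomplex manifolds, arXiv:1301.0175.

\bibitem{Swann} A. Swann, Twisting Hermitian and hypercomplex geometries, Duke Math. J. 155 (2010).

\bibitem{V1} M. Verbitsky, Hyperk\"ahler manifolds with torsion, supersymmetry and Hodge theory, Asian J. Math. 6 (2002).

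\bibitem{V2} M. Verbitsky, Hypercomplex manifolds with trivial canonical bundle and their holonomy, arXiv:math/0406537.

\bibitem{V3} M. Verbitsky, Balanced HKT metrics and strong HKT metrics on hypercomplex manifolds, Math. Res. Lett. 16 (2009).

\end{thebibliography}

\end{document}
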